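\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A residue identity for simple Hurwitz numbers]
{A residue identity for simple Hurwitz numbers, and topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Bouchard--Mari\~no formula, which expresses
simple Hurwitz numbers through the topological recursion on the Lambert curve.
From the output of the recursion we build a rational $1$-form, and we show that
the vanishing of the sum of its residues is the cut-and-join equation. Nothing
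else about Hurwitz numbers is used, and their polynomiality comes out as a
corollary.
\end{abstract}

\maketitle

\section{Summary}

Bouchard and Mari\~no \cite{BM} predicted, as a limiting case of the remodeling
proposal of \cite{BKMP}, that simple Hurwitz numbers are computed by the
topological recursion of \cite{EO} on the Lambert curve
$$
x(z)=\ln z-z,\qquad y(z)=z .
$$
Let $H_{g,\mu}$ count the connected genus $g$ coverings of $\CP$ with profile
$\mu=(\mu_1,\dots,\mu_k)$ over one point and simple ramification over
$b=2g-2+k+|\mu|$ other fixed points, each weighted by the inverse of its number
of automorphisms. Set
\begin{equation}\label{eq:H}
H^{(g)}(v_1,\dots,v_k)=\sum_{\mu_1,\dots,\mu_k\geq 1}
\frac{|\Aut\mu|\,H_{g,\mu}}{b!}\,\prod_{i=1}^k\mu_i\,v_i^{\mu_i},
\end{equation}
where $\Aut\mu$ permutes the equal parts of $\mu$, and let $\cW_k^{(g)}$ be the
forms produced by the recursion. The prediction is that, for all $g\geq0$ and
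$k\geq1$, their expansion at $z_i=0$ in the variables $v_i=z_ie^{-z_i}$ is
\begin{equation}\label{eq:main}
\boxed{\;\frac{\cW_k^{(g)}(z_1,\dots,z_k)}{\dd x(z_1)\cdots\dd x(z_k)}
=H^{(g)}(v_1,\dots,v_k)+\delta_{g,0}\,\delta_{k,2}\,
\frac{v_1v_2}{(v_1-v_2)^2}.\;}
\end{equation}

This is the main theorem of Borot, Eynard, Mulase and Safnuk \cite{BEMS}, whose
parameter $t$ is restored by writing $tv_i$ for $v_i$. They reach it through a
matrix integral and the symplectic invariants of an auxiliary spectral curve;
neither will appear here. The proofs of Eynard, Mulase and Safnuk \cite{EMS}
(see also \cite{MZ}) and of Dunin-Barkowski, Kazarian, Orantin, Shadrin and
Spitz \cite{DKOSS} are the closest to ours. They extract the recursion from the
polar part of the cut-and-join equation at $z=1$. To do so, one must first know
that the series $H^{(g)}$ continue to rational functions of the $z_i$, with
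poles of a special shape. This is the polynomiality of Hurwitz numbers. It is
taken from the \textsc{elsv} formula \cite{ELSV} in \cite{EMS}, and is proved
with operators on the infinite wedge space in \cite{DKOSS}. Other proofs go
through intersection theory \cite{Ey}, or through closed formulas for the
correlators of \textsc{kp} tau functions and the dualities which grew out of
them \cite{BDKS,ABDKS}.

In this paper we argue in the opposite direction, and the need for polynomiality
disappears. The forms $\cW_k^{(g)}$ are rational by construction, and the
cut-and-join equation has only one normalized solution in power series. It is
therefore enough to check that the $\cW_k^{(g)}$ solve it. We do this with a
rational $1$-form $\Omega$ which is cubic in the correlators. Its residues at
$0$ and $1$ vanish. Its residue at $\infty$ is one side of the cut-and-join
equation, and its residues at $z_1,\dots,z_k$ make up the other side. The only
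result that we quote is the symmetry of $\cW_k^{(g)}$ in its arguments, a general
property of the recursion which has nothing to do with Hurwitz numbers.

Several ingredients are known, although we prove them again. The cut-and-join
equation goes back to \cite{GJ,GJV}, and it was already suggested in \cite{BM}
that the recursion should be viewed as its solution; see also
\cite[Section~5]{BEMS} and \cite{EOgeo}. The linear and quadratic loop equations
and the dilaton equation come from \cite{EO} (see also \cite{BEO}). That higher
loop equations follow from the first two was shown by Dunin-Barkowski, Kramer,
Popolitov and Shadrin \cite{DKPS}; we need only the cubic one. Moving the residues
of a \emph{quadratic} expression from the branch points to the poles is the
method used for Virasoro constraints in \cite{Or,GZ}. Our choice of a cubic
expression is guided by the familiar description of the cut-and-join operator as
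a mode of the cube of a free boson. What is new, to our knowledge, is the residue
computation of Section~\ref{sec:cubic} and the resulting proof of
Eqn~\ref{eq:main}.

\subsection*{Organization of the paper}
Section~\ref{sec:CJ} puts the cut-and-join equation in a compact form.
Section~\ref{sec:TR} defines the recursion and establishes the properties we
need. Section~\ref{sec:cubic} introduces $\Omega$ and proves Eqn~\ref{eq:main},
with one local verification left to the Appendix. Section~\ref{sec:ELSV} deduces
polynomiality, and Section~\ref{sec:conclusion} comments on the role of the
Lambert curve.

\section{The cut-and-join equation}\label{sec:CJ}

Throughout, $I=\{1,\dots,k\}$ with $k\geq1$, and $v_J=(v_j)_{j\in J}$. Terms of
negative genus are zero. The symbol $\sum_{(g,J)}$ denotes the sum over all
ordered splittings $g=g_1+g_2$, $J=J_1\sqcup J_2$, with $g_1,g_2\geq0$ and empty
sets allowed.

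\subsection{Simple Hurwitz numbers}

By monodromy, $|\mu|!\,H_{g,\mu}$ is the number of sequences
$(\tau_1,\dots,\tau_b)$ of transpositions which act transitively on $|\mu|$
letters and whose product has cycle type $\mu$. Fix a permutation $\sigma$ with
cycles of lengths $\mu_1,\dots,\mu_k$, and let $b!\,h_g(\mu)$ count those sequences
whose product is $\sigma$. The centralizer of $\sigma$ has order
$|\Aut\mu|\prod_i\mu_i$, so $h_g(\mu)$ is the coefficient of $\prod_iv_i^{\mu_i}$
in Eqn~\ref{eq:H}. We have $h_0(1)=1$ and
\begin{multline}\label{eq:CJnumbers}
b\,h_g(\mu)=\sum_{i<j}\mu_i\mu_j\,h_g(\mu_i+\mu_j,\mu_{I\setminus\{i,j\}})\\
+\sum_i\frac{\mu_i}{2}\sum_{\substack{\alpha+\beta=\mu_i\\ \alpha,\beta\geq1}}
\Big[h_{g-1}(\alpha,\beta,\mu_{I\setminus i})
+\sum_{(g,I\setminus i)}h_{g_1}(\alpha,\mu_{J_1})\,h_{g_2}(\beta,\mu_{J_2})\Big].
\end{multline}

To see this, delete $\tau_b$. If its two letters lie in different cycles $i,j$ of
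$\sigma$, which happens in $\mu_i\mu_j$ ways, these cycles merge in $\sigma\tau_b$
and the remaining sequence is still transitive. If both lie in cycle $i$, that
cycle splits. Each ordered pair of lengths $(\alpha,\beta)$ comes from $\mu_i$
ordered pairs of letters, and this counts every transposition twice. The remaining
sequence is then either transitive, or has two orbits, one for each new cycle. In
the last case it is a shuffle of two transitive sequences. Division by $(b-1)!$
absorbs the number of shuffles and gives Eqn~\ref{eq:CJnumbers}.

\subsection{Generating functions}\label{sec:gen}

Let $D_i=v_i\,\partial/\partial v_i$ and
$$
S(v,v')=\frac{vv'}{(v-v')^2},\qquad S_{ij}=S(v_i,v_j).
$$
Applying $D_iD_j$ to
$\sum_{\alpha+\beta=m}v_i^\alpha v_j^\beta=(v_jv_i^m-v_iv_j^m)/(v_i-v_j)$, where
$\alpha,\beta\geq1$, we get
$$
\sum_{\alpha+\beta=m}\alpha\beta\,v_i^\alpha v_j^\beta
=D_i(S_{ij}v_i^m)+D_j(S_{ij}v_j^m).
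$$
Since $b$ acts on the series as $2g-2+k+\sum_iD_i$, Eqn~\ref{eq:CJnumbers} is
equivalent to
\begin{multline}\label{eq:CJlong}
(2g-2+k)H^{(g)}(v_I)=\sum_iD_i\Big[-H^{(g)}(v_I)
+\sum_{j\neq i}S_{ij}H^{(g)}(v_{I\setminus j})\\
+\frac12H^{(g-1)}(v_i,v_i,v_{I\setminus i})
+\frac12\sum_{(g,I\setminus i)}H^{(g_1)}(v_i,v_{J_1})H^{(g_2)}(v_i,v_{J_2})\Big].
\end{multline}
The first two terms in the bracket can be absorbed in the last one. Put
$$
\hH^{(0)}(v)=H^{(0)}(v)-1,\qquad \hH^{(0)}(v,v')=H^{(0)}(v,v')+S(v,v'),
$$
and $\hH=H$ in all other cases, and define
\begin{equation}\label{eq:Q}
Q^{(g)}(v;v_J)=H^{(g-1)}(v,v,v_J)
+\sum_{(g,J)}\hH^{(g_1)}(v,v_{J_1})\,\hH^{(g_2)}(v,v_{J_2}).
\end{equation}
Then Eqn~\ref{eq:CJlong} becomes
\begin{equation}\label{eq:CJ}
\boxed{\;(2g-2+k)\,H^{(g)}(v_I)
=\frac12\sum_{i=1}^kD_i\,Q^{(g)}(v_i;v_{I\setminus i}).\;}
\end{equation}
Indeed, the right-hand sides differ only by the products of two of the corrections
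$-1$ and $S$. These occur for $g=0$ and $k=1,2,3$, where they contribute
$$
\tfrac12D_1(1),\qquad-(D_1+D_2)S_{12},\qquad
D_1(S_{12}S_{13})+D_2(S_{12}S_{23})+D_3(S_{13}S_{23}).
$$
The first two vanish by homogeneity. The third vanishes because it is the sum of
all residues of $S(v,v_1)S(v,v_2)S(v,v_3)\,\dd v/v$.

The number $b$ is positive except for $g=0$, $\mu=(1)$, and the right-hand side of
Eqn~\ref{eq:CJnumbers} involves only smaller values of $b$. Hence:
\emph{the $H^{(g)}$ form the only family of symmetric power series, divisible by
$v_1\cdots v_k$, which satisfies Eqn~\ref{eq:CJ} and $H^{(0)}(v)=v+O(v^2)$.}

\section{Generalities on the topological recursion}\label{sec:TR}

\subsection{The recursion on the Lambert curve}

We have $v=e^x=ze^{-z}$, so that
$$
\dd x=\frac{1-z}{z}\,\dd z,\qquad
D=v\frac{\dd}{\dd v}=\frac{\dd}{\dd x}=\frac{z}{1-z}\,\frac{\dd}{\dd z}.
$$
The only zero of $\dd x$ is $z=1$. Near it there is a holomorphic involution
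$z\mapsto\bar z$ with $x(\bar z)=x(z)$ and $\bar z-1\sim-(z-1)$. A function
invariant under this involution cannot have a simple pole at $1$. The forms
$\cW_k^{(g)}$ are defined as follows; we omit $k$ when the arguments are shown.

\begin{itemize}
\item The initial data are
$$
\cW^{(0)}(z)=y\,\dd x=(1-z)\,\dd z,\qquad
\cW^{(0)}(z,z')=B(z,z')=\frac{\dd z\,\dd z'}{(z-z')^2}.
$$
\item The kernel is\footnote{This is the sign convention of \cite{BDKS,DKPS}. It
gives $\cW_3^{(0)}=\prod_i\dd z_i/(1-z_i)^2$, with the sign required by
Eqn~\ref{eq:main}. The opposite kernel, printed in \cite{BEMS}, multiplies
$\cW_k^{(g)}$ by $(-1)^k$.}
$$
K(z_0,z)=\frac{\frac12\int_{\bar z}^zB(z_0,\cdot)}{(y(z)-y(\bar z))\,\dd x(z)}
=\Big(\frac1{z_0-z}-\frac1{z_0-\bar z}\Big)\frac{\dd z_0}{2(z-\bar z)\,\dd x(z)}.
$$
\item For $2g-1+|J|>0$,
\begin{align}
\cW^{(g)}(z_0,z_J)&=\Res_{z\to1}K(z_0,z)\,\cR^{(g)}(z;z_J),\label{eq:TR}\\
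\cR^{(g)}(z;z_J)&=\cW^{(g-1)}(z,\bar z,z_J)
+\sideset{}{'}\sum_{(g,J)}\cW^{(g_1)}(z,z_{J_1})\,\cW^{(g_2)}(\bar z,z_{J_2}),\notag
\end{align}
where the prime removes the terms containing $\cW_1^{(0)}$. For $g=0$ and $|J|=1$
the second formula gives $\cR=0$.
\end{itemize}
We shall mostly work with the functions
$W^{(g)}(z_I)=\cW^{(g)}(z_I)/\prod_i\dd x(z_i)$.

\subsection{Four properties of the $\cW_k^{(g)}$}\label{sec:prop}

\begin{itemize}
\item \underline{Symmetry.} Each $\cW_k^{(g)}$ is symmetric in its $k$ arguments.
\medskip

\item \underline{Poles.} For $2g-2+k>0$, $\cW_k^{(g)}$ is a finite linear
combination of the forms $\prod_i\dd z_i/(z_i-1)^{m_i}$ with all $m_i\geq2$.
\medskip

\item \underline{Loop equations.} For all $g$ and $J$, and fixed points
$z_j\neq1$, the functions
\begin{gather}
W^{(g)}(z,z_J)+W^{(g)}(\bar z,z_J),\label{eq:linear}\\
P^{(g)}(z;z_J)=W^{(g-1)}(z,\bar z,z_J)
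+\sum_{(g,J)}W^{(g_1)}(z,z_{J_1})\,W^{(g_2)}(\bar z,z_{J_2})\label{eq:quadratic}
\end{gather}
are regular at $z=1$. These are the linear and the quadratic loop equation.
\medskip

\item \underline{Dilaton equation.} For a form $\omega$ in the variable $w$, put
$\Delta\omega=\frac12\Res_{w\to\infty}(w-1)^2\omega(w)$. Then, for all $g\geq0$
and $k\geq1$,
\begin{equation}\label{eq:dilaton}
\Delta\cW^{(g)}(z_I,w)=(2-2g-k)\,\cW^{(g)}(z_I).
\end{equation}
\end{itemize}

Symmetry is \cite[Theorem~4.6]{EO}. It is a local statement, valid whenever $x$
and $y$ are holomorphic near the branch points, $\dd x$ has simple zeros there and
$\dd y$ does not vanish there; see \cite{ABCO} for a proof in that setting. We now
prove the other three properties.

\subsection{Poles and loop equations}

By symmetry, $\cR^{(g)}(z;z_J)$ is invariant under $z\mapsto\bar z$. Hence the
$1$-form
$$
\rho(z)=\frac{\cR^{(g)}(z;z_J)}{(z-\bar z)\,\dd x(z)}
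$$
changes sign. Residues at $1$ are preserved by the involution, so $\rho$ has no
residue, and the two terms of the kernel contribute equally to Eqn~\ref{eq:TR}:
$$
\cW^{(g)}(z_0,z_J)=\dd z_0\,\Res_{z\to1}\frac{\rho(z)}{z_0-z}.
$$
In other words, $\cW^{(g)}(\,\cdot\,,z_J)$ is the polar part of $\rho$ at $1$. This
gives the required shape in $z_0$. The shape in the variables $z_J$ follows by
induction, because the Taylor coefficients of $B(z,z_j)$ at $z=1$ have that shape.

Next, put $R=\cR^{(g)}(z;z_J)/\big(\dd x(z)^2\prod_{j\in J}\dd x(z_j)\big)$. Since
$\dd x$ has a simple zero, we have just shown that
$$
W^{(g)}(z,z_J)=\frac{R}{z-\bar z}+\eta(z),
$$
where $\eta$ has at most a simple pole at $1$. This holds also for $W_2^{(0)}$,
with $R=0$. The function in Eqn~\ref{eq:linear} is then $\eta(z)+\eta(\bar z)$,
and
$$
P^{(g)}(z;z_J)=R+z\,W^{(g)}(\bar z,z_J)+\bar z\,W^{(g)}(z,z_J)
=z\,\eta(\bar z)+\bar z\,\eta(z).
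$$
Both are invariant and have at most a simple pole, so both are regular. In the
remaining case $g=0$, $J=\emptyset$, the two functions are $z+\bar z$ and
$z\bar z$.

\subsection{The dilaton equation}

We use induction on $2g+k$. For $(g,k)=(0,1)$,
$$
\Delta B(z,w)=-\frac12\Res_{w\to z}(w-1)^2B(z,w)=(1-z)\,\dd z=\cW^{(0)}(z).
$$
Otherwise, put $\chi=2-2g-k$ and $J=I\setminus\{1\}$, and compute
$\cW^{(g)}(z_1,z_J,w)$ by Eqn~\ref{eq:TR}. The operator $\Delta$ commutes with the
residue at $z=1$, since they are integrals over a large circle in $w$ and a small
circle in $z$.

Two of the terms of $\cR^{(g)}(z;z_J,w)$ are $B(z,w)\cW^{(g)}(\bar z,z_J)$ and
$\cW^{(g)}(z,z_J)B(\bar z,w)$. The others are obtained by inserting $w$ in one
factor of a term of $\cR^{(g)}(z;z_J)$. By induction, inserting $w$ in a factor
$\cW_{k'}^{(g')}$ and applying $\Delta$ multiplies that factor by $2-2g'-k'$. In
every term of $\cR^{(g)}(z;z_J)$ these numbers add up to $\chi+1$. Therefore
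\begin{align*}
\Delta\cR^{(g)}(z;z_J,w)&=(\chi+1)\,\cR^{(g)}(z;z_J)\\
&\qquad+\cW^{(0)}(z)\,\cW^{(g)}(\bar z,z_J)+\cW^{(g)}(z,z_J)\,\cW^{(0)}(\bar z)\\
&=\chi\,\cR^{(g)}(z;z_J)+P^{(g)}(z;z_J)\,\dd x(z)^2\prod_{j\in J}\dd x(z_j).
\end{align*}
Multiply by $K(z_1,z)$ and take the residue at $z=1$. The last term contributes
nothing, by the quadratic loop equation. The first gives $\chi\,\cW^{(g)}(z_I)$,
also when $(g,k)=(0,2)$, since then $\chi=0$. This proves Eqn~\ref{eq:dilaton}.

\section{A cubic form on the Lambert curve}\label{sec:cubic}

\subsection{The candidate solution}\label{sec:candidate}

From now on we write $S(z,z')$ for $S(v(z),v(z'))$. Eqn~\ref{eq:main} says that
the functions
$$
\tW_k^{(g)}=W_k^{(g)}-\delta_{g,0}\,\delta_{k,2}\,S
$$
expand to the $H^{(g)}$. Only $\tW_2^{(0)}$ needs a preliminary comment. If $f$ is
holomorphic and $f'\neq0$, Taylor's formula shows that
$$
\frac{f'(s_1)f'(s_2)}{(f(s_1)-f(s_2))^2}-\frac1{(s_1-s_2)^2}
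$$
is holomorphic near the diagonal, where it equals
$\frac16(f''/f')'-\frac1{12}(f''/f')^2$. Taking $z$ as a function of $v$, we see
that $\tW^{(0)}(z_1,z_2)$ is $v_1v_2$ times a function holomorphic at the origin.
Taking $z$ as a function of $x$, we have $f''/f'=(1-z)^{-2}$ and
$S=(x_1-x_2)^{-2}-\frac1{12}+O((x_1-x_2)^2)$. So $\tW_2^{(0)}$ has no pole on the
diagonal away from $z=1$, and
\begin{equation}\label{eq:diag}
\tW^{(0)}(z,z)=\frac1{12}+\frac{4z-1}{12(1-z)^4}.
\end{equation}

For $2g-2+k>0$, the form $\cW_k^{(g)}$ is regular at $z_i=0$, where $\dd x$ has a
pole. Thus all the $\tW_k^{(g)}$ are symmetric power series in the $v_i$,
divisible by $v_1\cdots v_k$, and $\tW^{(0)}(z)=z=v+O(v^2)$. By
Paragraph~\ref{sec:gen}, it remains to show that they satisfy Eqn~\ref{eq:CJ}.

\subsection{Definition of the form}

Fix $g\geq0$, $k\geq1$ and distinct points
$z_1,\dots,z_k\in\mathbb{C}\setminus\{0,1\}$. To keep track of the sums over
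splittings, take a formal variable $\hbar$ and commuting variables $\eps_i$ with
$\eps_i^2=0$, and put $\eps_J=\prod_{j\in J}\eps_j$. For $r=1,2,3$, let
$$
C(a_1,\dots,a_r)=-\delta_{r,1}+\sum_{h\geq0}\sum_{J\subseteq I}
\hbar^{h+r-1}\eps_J\,W^{(h)}(a_1,\dots,a_r,z_J),
$$
and let $\tC(a,c)=C(a,c)-\hbar S(a,c)$. All statements about such series are meant
coefficient by coefficient. Define
\begin{align*}
M_2(z)&=C(z)^2+\tC(z,z),\\
M_3(z)&=C(z)^3+3\,C(z)\,\tC(z,z)+C(z,z,z).
\end{align*}
The coefficient of $\hbar^g\eps_J$ in $M_2(z)$ is exactly the expression of
Eqn~\ref{eq:Q}, formed with the family $\tW$ in place of $H$. We denote it by
$Q_W^{(g)}(z;z_J)$.

The series $M_3$ satisfies the \emph{cubic loop equation}:
\begin{equation}\label{eq:cubicloop}
M_3(z)+M_3(\bar z)\quad\text{is regular at }z=1 .
\end{equation}
It follows from the linear and quadratic ones, essentially because
$X^3+Y^3=(X+Y)^3-3XY(X+Y)$. The proof is written out in the Appendix. Our form is
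the coefficient
$$
\boxed{\;\Omega(z)=[\hbar^g\eps_I]\;M_3(z)\,\dd x(z).\;}
$$
By Paragraph~\ref{sec:prop} and Eqn~\ref{eq:diag}, it is a rational $1$-form with
no poles outside $\{0,1,z_1,\dots,z_k,\infty\}$.

\subsection{The residues}

Each term of $\Omega/\dd x$ is a product of correlators in which $z$ appears as an
argument three times in all. Two of the possible factors are special: $z-1$, which
comes from $C(z)$, and $\tW^{(0)}(z,z)$, which is bounded at $0$ and at $\infty$.
Any other factor comes from a form which is regular at $0$ and $\infty$. If $z$
appears in it $r$ times, it is therefore $O(z^r)$ at $0$ and $O(z^{-2r})$ at
$\infty$. Since $k\geq1$, every term contains at least one factor which is not
special.

\begin{itemize}
\item \underline{At $z=0$.} Every term vanishes at $0$, and $\dd x$ has a simple
pole. So $\Omega$ is regular.
\medskip

\item \underline{At $z=1$.} The involution preserves $\dd x$ and residues, so
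Eqn~\ref{eq:cubicloop} gives
$$
2\Res_{z\to1}M_3(z)\,\dd x=\Res_{z\to1}\big(M_3(z)+M_3(\bar z)\big)\,\dd x=0 .
$$

\item \underline{At $z=z_i$.} The pole comes only from the term
$\eps_iW^{(0)}(z,z_i)$ of $C(z)$. Since $\eps_i^2=0$,
$$
M_3(z)=3\,\eps_i\,W^{(0)}(z,z_i)\,M_2(z)+(\text{regular at }z_i).
$$
For $f$ regular at $z_i$ we have $\Res_{z\to z_i}B(z,z_i)f(z)=\dd f(z_i)$. Hence
$$
\Res_{z\to z_i}\Omega=3\,D_i\,Q_W^{(g)}(z_i;z_{I\setminus i}).
$$

\item \underline{At $z=\infty$.} A term without the factor $z-1$ is $O(z^{-2})$. A
term with exactly one such factor contains no other special factor, and is
$O(z^{-3})$. As $\dd x/\dd z$ is bounded, neither kind has a residue. This leaves
$3(z-1)^2W^{(g)}(z,z_I)$, and by symmetry and the dilaton equation
$$
\Res_{z\to\infty}\Omega=6\,(2-2g-k)\,W^{(g)}(z_I).
$$
\end{itemize}

\subsection{The Bouchard--Mari\~no formula}

The residues of $\Omega$ add up to zero:
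$$
\boxed{\;(2g-2+k)\,W^{(g)}(z_I)
=\frac12\sum_{i=1}^kD_i\,Q_W^{(g)}(z_i;z_{I\setminus i}).\;}
$$
On the left we may replace $W$ by $\tW$, because they differ only when $2g-2+k=0$.
So the family $\tW$ satisfies Eqn~\ref{eq:CJ} for all $g\geq0$ and $k\geq1$. By
Paragraph~\ref{sec:candidate} and the uniqueness statement of
Paragraph~\ref{sec:gen},
$$
\tW^{(g)}(z_1,\dots,z_k)=H^{(g)}(v_1,\dots,v_k).
$$
This proves Eqn~\ref{eq:main}.

\section{Relationship with polynomiality and the \textsc{elsv} formula}
\label{sec:ELSV}

The property from which \cite{EMS} and \cite{DKOSS} start is now a consequence.
Consider the finite sums $\omega=\sum_{m\geq2}c_m\,\dd z/(z-1)^m$ for which
$\omega(z)+\omega(\bar z)$ is regular at $1$. The order of the pole of a nonzero
such form is even. For $j\geq0$, the function $D^{j+1}z$ is a polynomial of degree
$2j+1$ in $1/(1-z)$, and $D^{j+1}(z+\bar z)$ is regular because $z+\bar z$ is a
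holomorphic function of $x$. So the forms $\dd(D^{j+1}z)$ belong to this space.
Their poles have orders $2,4,6,\dots$, hence they are a basis.

By Paragraph~\ref{sec:prop}, $W_k^{(g)}$ is thus a finite linear combination of
products $\prod_iD_i^{j_i+2}z_i$ when $2g-2+k>0$. Lagrange inversion gives
$z=\sum_{m\geq1}m^{m-1}v^m/m!$, and Eqn~\ref{eq:main} yields
$$
\frac{|\Aut\mu|\,H_{g,\mu}}{b!}=\prod_{i=1}^k\frac{\mu_i^{\mu_i}}{\mu_i!}\times
(\text{a polynomial in }\mu_1,\dots,\mu_k).
$$
The \textsc{elsv} formula identifies the coefficients of this polynomial with
Hodge integrals. It is known to be equivalent to Eqn~\ref{eq:main}
\cite{Ey,DKOSS}, so our argument can replace the first two steps of its proof in
\cite{DKOSS}.

\section{Conclusion}\label{sec:conclusion}

For the correlators of the Lambert curve, the cut-and-join equation is the residue
theorem applied to $\Omega$, and the Bouchard--Mari\~no formula follows by
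uniqueness. The loop equations hold at any simple branch point. The Lambert curve
itself enters through its behavior at $0$ and $\infty$, and through the identity
$$
y\,\dd x=-\tfrac12\,\dd\big((y-1)^2\big),
$$
which is what lets the dilaton equation evaluate the residue at infinity. For
double Hurwitz numbers this identity fails in general, and that residue would have
to be read as a deformation of the curve. We have not pursued this.

\section{Appendix: proof of the cubic loop equation}

The loop equations concern one variable at a time, while $M_3$ has several
arguments at the same point. We pass from one to the other with the following
remark.

\begin{itemize}
\item[$(*)$] Let $F(a_1,\dots,a_r)$ be holomorphic when all $a_j$ lie in a
punctured neighborhood of $1$. Suppose that, for each $j$, it is regular at
$a_j=1$ when the other variables are fixed there. Then $F(z,\dots,z)$ is regular
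at $z=1$.
\end{itemize}
Indeed, the Laurent expansion of $F$ contains no negative power of any $a_j-1$.

\subsection{Five regular functions}

All variables now range over a small punctured neighborhood of $1$, stable under
the involution and containing no $z_i$. Note that
$S(a,c)=S(\bar a,c)=S(a,\bar c)$. The combination
$$
E(a,c)=C(a,c)+C(a,\bar c)-\hbar S(a,c)=\tC(a,c)+C(a,\bar c)
$$
has no pole at $c=a$, by Paragraph~\ref{sec:candidate}. It is invariant under
$c\mapsto\bar c$, so it has none at $c=\bar a$ either. The following functions are
therefore holomorphic on the product of the punctured neighborhoods:
\begin{align*}
s_1(a)&=C(a)+C(\bar a),\\
s_2(a,c)&=E(a,c)+E(\bar a,c),\\
s_3(a_1,a_2,a_3)&=\sum_{a_j'\in\{a_j,\bar a_j\}}C(a_1',a_2',a_3'),\\
p(a)&=C(a)\,C(\bar a)+C(a,\bar a),\\
G(a,c)&=C(a)\,E(\bar a,c)+C(\bar a)\,E(a,c)+C(a,\bar a,c)+C(a,\bar a,\bar c).
\end{align*}
We check that each of them satisfies the hypothesis of $(*)$.

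The function $S(a,c)$ is regular at $1$ in either variable when the other is
fixed. So the linear loop equation and symmetry take care of $s_1$, $s_2$, $s_3$
in every variable, and of $G$ in the variable $c$. The quadratic loop equation
takes care of
$$
p(a)=\sum_{h,J}\hbar^h\eps_J\,P^{(h)}(a;z_J)-s_1(a)-1 .
$$
There remains $G$ in the variable $a$. Adjoin $c$ to the fixed points, as $z_{k+1}$
with its own variable $\eps_{k+1}$. The coefficient of $\eps_{k+1}$ in
$\hbar\,p(a)$ is then
$$
q(a,c)=C(a)\,C(\bar a,c)+C(\bar a)\,C(a,c)+C(a,\bar a,c),
$$
which is thus regular at $a=1$. The same follows for
$$
G(a,c)=q(a,c)+q(a,\bar c)-\hbar\,S(a,c)\,s_1(a).
$$

\subsection{Restriction to the diagonal}

Set all variables equal to $z$. By $(*)$, the five functions become regular at
$z=1$. Write a subscript $+$ for an argument $z$ and $-$ for an argument $\bar z$,
with the convention $C_{++}=\tC(z,z)$ and $C_{--}=\tC(\bar z,\bar z)$. Then
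$E(z,z)=C_{++}+C_{+-}$ and $E(\bar z,z)=E(\bar z,\bar z)=C_{--}+C_{+-}$, so that
\begin{align*}
s_1&=C_++C_-,\\
s_2&=C_{++}+2C_{+-}+C_{--},\\
s_3&=C_{+++}+3C_{++-}+3C_{+--}+C_{---},\\
p&=C_+C_-+C_{+-},\\
G&=C_+C_{--}+C_-C_{++}+s_1C_{+-}+C_{++-}+C_{+--}.
\end{align*}
In the combination below, every term involving both signs cancels:
\begin{multline*}
s_1^3-3s_1p+3s_1s_2+s_3-3G\\
=\big(C_+^3+3C_+C_{++}+C_{+++}\big)+\big(C_-^3+3C_-C_{--}+C_{---}\big).
\end{multline*}
The left-hand side is regular at $z=1$, and the right-hand side is
$M_3(z)+M_3(\bar z)$. This proves Eqn~\ref{eq:cubicloop}.

\end{document}
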